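\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fY}{{\mathfrak Y}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Spec}{\operatorname{Spec}}
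\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Crys}{\mathrm{Crys}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\FEt}{\text{\rm F\'Et}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\ut}{\underline t}
\newcommand{\Prism}{{\boldsymbol\Delta}}

\begin{document}
\title{Laurent $F$-crystals with several legs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the equivalence between Laurent prismatic $F$-crystals and \'etale $\bZ_p$-local systems from one smooth $p$-adic formal scheme to any finite number of them. The crystals live on the product of the prismatic sites and carry only the total Frobenius. The local systems live on the product of the diamonds of the generic fibers. The factors may have any dimension and need not be proper. On the perfect sites we allow arbitrary singularities, and we also compare cohomology.
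\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic $p$, $W=W(k)$ and $K_0=W[1/p]$. Fontaine described the $\bZ_p$-representations of the Galois group of a finite extension $K/K_0$ by \'etale $(\varphi,\Gamma)$-modules. Wu \cite{Wu} and Bhatt--Scholze \cite{BS1} recast this in terms of $F$-crystals over $\cO_\Prism[1/I]^\wedge_p$, now called Laurent $F$-crystals. For a separated smooth formal scheme over $\cO_K$, Min and Wang \cite[Theorem 3.1]{MW} identified these crystals with the $\bZ_p$-local systems on the generic fiber. The version in \cite[\S3]{BS1} allows any bounded $p$-adic formal scheme, and Guo--Reinecke \cite[\S6.1]{GR} compare cohomology in that generality. There are also logarithmic \cite{KY}, overconvergent \cite{DL} and Riemann--Hilbert \cite{Pen} variants.

In the language of shtukas, all these results have one leg. With $n$ legs, Z\'abr\'adi \cite{Zab} and Carter--Kedlaya--Z\'abr\'adi \cite{CKZ} describe representations of a product of $n$ Galois groups by $(\varphi,\Gamma)$-modules in $n$ variables, and \cite{CKZ} asks for an extension to rigid spaces. These modules carry one partial Frobenius for each variable, as Drinfeld's lemma \cite{Ked} requires.

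Here we prove the theorem of Min and Wang with any number of legs and without partial Frobenii. Let $\fX=(\fX_1,\dots,\fX_n)$ be bounded $p$-adic formal schemes over $W$, with generic fibers $X_i$, and put
\[
X=X_1^\diamond\times\cdots\times X_n^\diamond .
\]
Unadorned products are over $k$. A \emph{tuple} $A$ consists of a prism $(A_i,(d_i))\in(\fX_i)_\Prism$ for each $i$, which is transversal in the sense that $(p,d_i)$ is a regular sequence. Its Laurent ring is
\[
\cE(A)=(A_1\hot_W\cdots\hot_WA_n)\Big[\frac1{d_1\cdots d_n}\Big]^\wedge_p,\qquad \varphi=\varphi\otimes\cdots\otimes\varphi,
\]
where the tensor product is $(p,d_1,\dots,d_n)$-adically completed. A \emph{Laurent $F$-crystal} assigns to every tuple a finite projective \'etale $\varphi$-module over $\cE(A)$, compatibly with base change. These form a category $\Crys(\fX,\varphi)$. Using only perfect prisms gives $\Crys^\perf(\fX,\varphi)$.

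\begin{thm}[Theorem \ref{main}]\label{intro main}
Let $\fX_1,\dots,\fX_n$ be locally of finite type over $W$.
\begin{enumerate}
\item There is an equivalence $\Crys^\perf(\fX,\varphi)\simeq\LS(X,\bZ_p)$ with the category of \'etale $\bZ_p$-local systems on $X$.
\item If each $\fX_i$ is smooth or strictly semistable over the integers of a finite extension of $K_0$, there is an equivalence
\[
\Crys(\fX,\varphi)\xrightarrow{\ \simeq\ }\LS(X,\bZ_p).
\]
\end{enumerate}
\end{thm}

For $n=1$ and $\fX_1$ smooth, restricting to transversal prisms does not change the category of crystals \cite[Lemma 2.3]{DL}, so (2) contains the theorem of Min and Wang. For $n\geq2$, a product of affinoid perfectoid spaces is not quasi-compact. One has to show that local systems have no essential singularity along the divisors $d_i=0$, and that they descend to imperfect rings. We get both from a description of all finite \'etale covers of $X$.

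\begin{thm}[Theorem \ref{structure}, Corollary \ref{pi1}]\label{intro structure}
Suppose that $k$ is algebraically closed, the $\fX_i$ are of finite type and the $X_i$ are connected. There is an exact sequence
\[
1\to\varprojlim_{(Y_i)}\pi_1\Big(\prod_i\fY_{i,\red}\Big)\to\pi_1(X)\to\prod_i\pi_1(X_i)\to1,
\]
where $Y_i$ runs through the pointed connected finite \'etale covers of $X_i$, and $\fY_{i,\red}$ is the reduced special fiber of the integral closure of $\fX_i$ in $Y_{i,\red}$. The left-hand term is trivial if at most one $\fX_i$ is not proper. It is nontrivial for two closed discs.
\end{thm}

Thus the failure of the K\"unneth formula for $X$ comes entirely from products of special fibers. Our last result needs no finiteness assumption.

\begin{thm}[Theorem \ref{comparison}]\label{intro comparison}
For arbitrary bounded $\fX_i$ and $\cM\in\Crys^\perf(\fX,\varphi)$ with associated local system $\cL$, there is a natural quasi-isomorphism
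\[
R\Gamma(\fX^\perf_\Prism,\cM)^{\varphi=1}\simeq R\Gamma(X,\cL).
\]
\end{thm}

\begin{rmk}
In view of \cite{BS1}, one would like Theorem \ref{intro main}(2) for all bounded formal schemes. This is false for $n=2$, even in the quasi-syntomic case (Example \ref{counterexample}). We do not know whether it holds for all singular $\fX_i$ of finite type, and we prove Theorem \ref{intro comparison} only on the perfect sites.
\end{rmk}

\begin{rmk}
Section \ref{points} follows the strategy of L\"utkebohmert's $p$-adic Riemann existence theorem \cite{Lut}: a bound from characteristic $0$ forces a convex discriminant function to be eventually linear. Our bound is modelled on the Dwork--Robba theorem on generic discs \cite{DR}. Kedlaya suggested in \cite{Ked} that the ramification theory of \cite{CTT} should be useful for Drinfeld's lemma. Lemma \ref{bounded} is akin to the use of the Riemann extension theorem in \cite{CKZ}, and the operators in Lemma \ref{spread} are the classical projectors of Frobenius descent.
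\end{rmk}

\section{Local construction}\label{local}

A \emph{cover} is a finite \'etale morphism, and it is \emph{split} if it is a disjoint union of copies of the base. Covers satisfy v-descent, and an analytic adic space has the same covers as its diamond \cite[Proposition 9.7, Lemma 15.6]{Sch}. We often omit the symbol $\diamond$.

For a tuple $A$, let $S_i=A_i/p$, let $t_i\in S_i$ be the image of $d_i$, and put
\[
\ut=t_1\cdots t_n,\qquad R_A=S_1\hot_k\cdots\hot_kS_n .
\]
The ring $\cE(A)$ is $p$-torsion free, with $\cE(A)/p=R_A[1/\ut]$. By Katz's theorem, its \'etale $\varphi$-modules are equivalent to $\bZ_p$-local systems on $\Spec R_A[1/\ut]$; see \cite[\S3.2]{KL} for perfect rings and \cite[\S4]{Wu} for the passage to the perfection. Hence Laurent $F$-crystals are the $\bZ_p$-local systems in the category
\[
\Cov(\fX)=\varprojlim_A\FEt(R_A[1/\ut]).
\]
We define $\Cov^\perf(\fX)$ in the same way. Note that the perfection of a tuple is again a tuple.

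Choose $k$-linear sections of $S_i\to S_i/t_i$. They identify the module $R_A$ with $N[[t_1,\dots,t_n]]$, where $N=\bigotimes_iS_i/t_i$. For $\rho\in\bR_{>0}^n$ with $\sum\rho_i=1$, put
\[
v_\rho\Big(\sum c_\alpha t^\alpha\Big)=\min\{\langle\alpha,\rho\rangle:c_\alpha\neq0\}.
\]
This is the tensor product of the $t_i$-adic orders, scaled by the $\rho_i$.

Suppose $A$ is perfect. Let $S_i^+$ be the integral closure of $S_i$ in $S_i[1/t_i]$, and put $Z_A=\prod_i\Spa(S_i[1/t_i],S_i^+)$. The $i$-th factors form a basis of the v-site of $X_i$, and $S_i\mapsto S_i^+$ is left adjoint to the inclusion of the integrally closed objects. So v-descent in each variable gives
\begin{equation}\label{descent}
\FEt(X)=\varprojlim_A\FEt(Z_A),\qquad R\Gamma(X,\cL)=R\varprojlim_AR\Gamma(Z_A,\cL),
\end{equation}
where $A$ runs through the perfect tuples. Base change along $R_A[1/\ut]\to\cO(Z_A)$ now defines the \emph{\'etale realization}
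\[
\Cov(\fX)\to\Cov^\perf(\fX)\to\FEt(X),
\]
and with it the functors of Theorem \ref{intro main}.

\begin{lem}\label{series}
Let $A$ be perfect.
\begin{enumerate}
\item $\cO(Z_A)$ consists of the series $\sum_{\alpha\in\bZ^n}c_\alpha t^\alpha$, $c_\alpha\in N$, such that $\langle\alpha,\rho\rangle\to\infty$ along the support for every $\rho$. Moreover $H^j(Z_A,\cO)=0$ for $j>0$.
\item There are submultiplicative valuations $w_\rho$ on $\cO(Z_A)$ with $v_\rho\leq w_\rho\leq v_\rho+1$ and $w_\rho(f^p)=pw_\rho(f)$.
\item An element $f\in\cO(Z_A)$ lies in $R_A[1/\ut]$ if and only if $\inf_\rho w_\rho(f)>-\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $Z_A$ is the increasing union of the rational subsets $\{|t_i|^a\leq|t_j|\neq0\text{ for all }i,j\}$ of $\Spa(R_A,R_A)$. These are affinoid perfectoid, and their rings are the completions of $R_A[1/\ut]$ for the minimum of the $v_\rho$ over the polytope $\{a\rho_i\geq\rho_j\}$. The transition maps have dense image, which gives (1).

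On $S_i[1/t_i]$, the function $f\mapsto\sup\{a\in\bZ[1/p]:f\in t_i^aS_i\}$ exceeds the $t_i$-adic order by at most $1$. Frobenius is bijective and multiplies this function by $p$. Scaling by $\rho_i$ and taking the tensor product gives (2). For (3), let $\rho$ tend to the vertices of the simplex.
\end{proof}

Let $M$ be an \'etale $\varphi$-module over $R_A[1/\ut]$, with $A$ perfect, and put $\widetilde M=M\otimes\cO(Z_A)$. Write $M$ as a direct summand of a finite free module, which defines $w_\rho$ on $\widetilde M$. There is $c\geq0$, independent of $\rho$, such that the projector lowers $w_\rho$ by at most $c$ and
\begin{equation}\label{estimate}
w_\rho(\varphi^{-1}x)\geq w_\rho(x)/p-c\qquad(x\in\widetilde M).
\end{equation}

\begin{lem}\label{bounded}
The map $\varphi-1$ is injective on $\widetilde M/M$. Consequently $\Cov^\perf(\fX)\to\FEt(X)$ is fully faithful.
\end{lem}

\begin{proof}
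Suppose $z=\varphi x-x\in M$. Applying \eqref{estimate} to $x=\varphi^{-1}(x+z)$ gives $w_\rho(x)\geq\min(-2c,\,w_\rho(z)/p-c)$. So $x\in M$ by Lemma \ref{series}(3). If $M$ is a finite \'etale algebra with its Frobenius, it follows that $M$ and $\widetilde M$ have the same idempotents. This proves the second assertion, since a morphism of covers is given by its graph, which is open and closed.
\end{proof}

\begin{dfn}
A \emph{chart} is a connected affine formal scheme $\Spf R$ with an \'etale map to
\[
\Spf\cO_K\langle x_0,\dots,x_r,x_{r+1}^{\pm1},\dots,x_d^{\pm1}\rangle/(x_0\cdots x_r-\pi),
\]
where $K/K_0$ is finite and $\pi$ is a uniformizer. Adjoining all $p$-power roots of the $x_l$ and completing gives a perfectoid ring $R_\infty$, which is faithfully flat and quasi-syntomic over $R$.
\end{dfn}

\begin{lem}\label{imperfect}
If every $\fX_i$ is a union of open charts, then $\Cov(\fX)\to\Cov^\perf(\fX)$ is fully faithful.
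\end{lem}

\begin{proof}
We first show that idempotents of a finite \'etale $R_A[1/\ut]$-algebra are determined by their images over the perfection of $A$. Covers are open and closed, so it suffices to show that a nonzero idempotent of $R_A[1/\ut]$ remains nonzero. This ring embeds in its $v_\rho$-completion. The idempotent therefore has value $1$ under some continuous map from that completion to a complete algebraically closed field, and such a map factors through the perfection.

Now take an object of $\Cov(\fX)$ with compatible idempotents over all perfect tuples. We extend them to a given tuple $A$. Applying \cite[Proposition 7.11]{BS} to $R\to R_\infty$, as in \cite[\S2]{MW}, gives faithfully flat maps of prisms $A_i\to A_i'$ such that $A'$ receives a map from a perfect tuple. This yields an idempotent over $A'$. Put $A_i''=A_i'\hot_{A_i}A_i'$. The two pullbacks of the idempotent to $A''$ agree over the perfection, so they agree. The sequence $R_A\to R_{A'}\rightrightarrows R_{A''}$ is exact, by faithfully flat descent modulo powers of the $t_i$. Hence the idempotent descends to $A$. It has the prescribed image over the perfection of $A$, so it is functorial in $A$ by the first paragraph.
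\end{proof}

Let $\fY_1,\dots,\fY_n$ be of finite type over $W$, with generic fibers $Y_i$ and reduced special fibers $\fY_{i,\red}$. Let $P$ be a cover of $V=\prod\fY_{i,\red}$. A point $\Spa(\Lambda,\Lambda^+)\to\prod Y_i$ locally gives a map $\Spec(\Lambda^+/\Lambda^{\circ\circ})\to V$. The pullback of $P$ lifts uniquely to $\Lambda^+$, and so gives a cover of $\Spa(\Lambda,\Lambda^+)$. This defines a cover $\spe^*P$ of $\prod Y_i$.

\begin{lem}\label{algebraic}
Let the $\fX_i$ be of finite type, let $Y_i\to X_i$ be covers, and let $\fY_i$ be the integral closure of $\fX_i$ in $Y_{i,\red}$. For every cover $P$ of $V$, the composite $\spe^*P\to\prod Y_i\to X$ is the \'etale realization of an object of $\Cov(\fX)$.
\end{lem}

\begin{proof}
Let $A$ be a tuple. The Tate ring $S_i[1/t_i]$ has the same covers as its completed perfection (see \cite[\S3]{BS1}). So $Y_i$ defines a finite \'etale $S_i[1/t_i]$-algebra $B_i$. Let $B_i^+$ be the integral closure of $S_i$ in $B_i$. Its completed perfection is the ring of integral elements of the corresponding affinoid perfectoid space over $Y_i$. The untilt of that ring maps to $\fY_i$, because $\fY_i$ is finite over $\fX_i$. We get maps $\Spec(B_i^+/t_i)_\perf\to\fY_{i,\red}$, functorial in $A$.

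The ring $R'=R_A\otimes_{\bigotimes S_i}\bigotimes B_i^+$ is integral over $R_A$. It is therefore henselian along $(t_1,\dots,t_n)$, with quotient $\bigotimes_iB_i^+/t_i$. So $P$ defines a finite \'etale $R'$-algebra. After inverting $\ut$, this algebra is finite \'etale over $R_A[1/\ut]$. Its formation commutes with maps of tuples, and its realization is $\spe^*P$ by construction.
\end{proof}

\begin{exam}\label{counterexample}
Lemma \ref{imperfect} fails for general quasi-syntomic formal schemes. Let $\cO$ be the completion of $W[p^{1/p^\infty}]$. Its perfect prism is $(A_0,(d))$, where $A_0=W(k[[t^{1/p^\infty}]])$ and $d=[t]-p$. Take
\[
\fX_1=\Spf\cO\langle x^{1/p^\infty}\rangle/(x),\qquad\fX_2=\Spf\cO .
\]
The element $f=[x^\flat]/[t_2]\in\cE(A)$ is functorial in $A$. So the Frobenius matrix $\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$ defines a self-extension of the trivial $F$-crystal. Perfectoid rings are reduced, so $f=0$ on perfect tuples and the \'etale realization splits. We show that the extension itself does not.

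For $\alpha\in\bZ[1/p]_{\geq0}$, put $c_\alpha=\prod_{j\geq0}\varphi^j(d)^{\lfloor\alpha/p^j\rfloor}$ and $A_1=\widehat\bigoplus_\alpha A_0\cdot x^\alpha/c_\alpha$. Since $c_\alpha c_\beta\mid c_{\alpha+\beta}$ and $c_{p\alpha}=d^{\lfloor p\alpha\rfloor}\varphi(c_\alpha)$, this is a ring on which $x^\alpha\mapsto x^{p\alpha}$ defines a Frobenius lift. Since $c_1=d$, it is a transversal prism over $\fX_1$.

A splitting over the tuple $(A_1,A_0)$ would give $y=\sum y_\alpha x^\alpha$ with $y^p-y=x/t_2$ modulo $p$. The coefficients $c_\alpha y_\alpha$ must have bounded poles and tend to $0$. The $y_{p^{-m}}$, $m\geq1$, are successive $p$-th roots of one another and tend to $0$, so they vanish. Then $y_{p^m}=-t_2^{-p^m}$ for $m\geq0$. Modulo $p$, each $c_{p^m}$ is a power of $t_1$. So the poles along $t_2=0$ are unbounded, a contradiction.
\end{exam}

\section{Covers of $\Spd K\times\Spa C$}\label{points}

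In this section and the next, $k$ is algebraically closed. Let $K/K_0$ be finite, with uniformizer $\pi$. The completion $K_\infty$ of $K(\pi^{1/p^\infty})$ has tilt $k((t^{1/p^\infty}))$, with $t^\sharp=\pi$. This gives a v-cover $\Spa k((t))\to\Spd K$. Let $C\supset k$ be a complete algebraically closed field whose absolute value is trivial on $k$ and has countable nontrivial value group.

\begin{prop}\label{constant}
Let $\cG$ be a group of isometric automorphisms of $C$ with $C^\cG=k$. Let $E$ be a cover of $\Spd K\times\Spa C$ with $\sigma^*E\simeq E$ for all $\sigma\in\cG$. Then $E$ splits over $\Spa k((s))\times\Spa C$ for some finite separable extension $k((s))$ of $k((t))$.
\end{prop}

The space $D=\Spa k((t))\times\Spa C$ is the punctured disc $0<|t|<1$ over $C$. For $\rho>0$, let $\eta_\rho$ be its Gauss point of radius $e^{-\rho}$. For a cover $E$ of $D$, put
\[
\delta_E(\rho)=-\sum_{y\mapsto\eta_\rho}[\cH(y):\cH(\eta_\rho)]\log\delta(y),
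\]
where $\delta(y)\in(0,1]$ is the different of $\cH(y)/\cH(\eta_\rho)$. We use the following facts from \cite[\S\S2.4, 4]{CTT}. If $e^{-\rho}\notin|C^\times|$, then $\cH(y)$ is the completion of $C(s)$ for a Gauss norm, and $\delta(y)=|(s/t)\,dt/ds|$. The function $\delta_E$ is continuous and piecewise linear, with integer slopes. For $0<a<b$ in $-\log|C^\times|$, the Riemann--Hurwitz formula for wide open domains reads
\begin{equation}\label{RH}
\delta_E'(b^-)-\delta_E'(a^+)=\sum_U\big(2g(U)-2+\#\{\text{ends of }U\}\big).
\end{equation}
Here $U$ runs through the connected components of $E$ over $e^{-b}<|t|<e^{-a}$, and the genus includes the first Betti number. Each $U$ has an end over each end of this annulus. So every term is nonnegative, and it vanishes exactly when $U$ is an open annulus. In particular $\delta_E$ is convex.

\begin{lem}\label{different}
If $E$ is pulled back from $\Spd K\times\Spa C$, there is $c$ such that $-\log\delta(y)\leq c\rho$ for all $\rho$ and all $y\mapsto\eta_\rho$.
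\end{lem}

\begin{proof}
By continuity we may assume $r=e^{-\rho}\notin|C^\times|$. Let $H$ be obtained from $\cO_K\otimes_WW(\cO_C)$ by inverting $\pi$ and the nonzero Teichm\"uller elements, and completing for the norm $|\sum[b_i]\pi^i|=\max|b_i|r^i$. A nonzero element has a unique dominant monomial, so $H$ is a field. It has characteristic $0$, dense value group and infinite residue field.

Suppose $\Lambda$ is a perfectoid $C$-algebra and $t\in\Lambda$ has constant absolute value $r$. Let $\Lambda^\sharp$ be the untilt with $t^\sharp=\pi$. Then $\Spa\Lambda\to D\to\Spd K\times\Spa C$ factors through $\Spd H$, by the map $H\to\Lambda^\sharp$, $[b]\pi^i\mapsto(bt^i)^\sharp$. Let $L$ be a field factor of the \'etale $H$-algebra defined by $E$, and let $q=[L:H]$.

\emph{Step 1: $L=H[x]/(f)$, where $f\in\cO_H[x]$ is monic with discriminant dividing $\pi^{m_0}$, and $m_0$ depends only on $K$ and $\deg E$.} Choose a basis $b_j\in\cO_L$ with $|\sum c_jb_j|\geq r\max|c_j|$ for all $c_j\in H$. For $x\neq0$, expanding $x^{-1}$ in this basis in the identity $\tr(xx^{-1})=q$ gives $\max_j|\tr(xb_j)|\geq|q|r|x|$. So the inverse of the matrix $(\tr b_ib_j)$ has entries bounded by $(|q|r^2)^{-1}$. The determinant of this matrix is $\det(\iota b_j)^2$, where $\iota$ runs through the embeddings of $L$ in $\overline H$. For $\iota\neq\iota'$ it follows that
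\[
\max_j|\iota b_j-\iota'b_j|\geq|\det(\iota b_j)|\geq(|q|r^2)^q .
\]
As the residue field is infinite, some $\cO_H$-linear combination $x$ of the $b_j$ satisfies $|\iota x-\iota'x|\geq|q\pi^2|^q$ for all $\iota\neq\iota'$. Take for $f$ its minimal polynomial.

\emph{Step 2: $E$ splits on a generic disc.} Put $m=2m_0+1$. Let $\Omega$ be a completed algebraic closure of $\cH(\eta_\rho)$, let $a\in\Omega$ be the image of $t$, and let $\Omega^\sharp$ be the untilt with $a^\sharp=\pi$. Consider
\[
\Lambda=\Omega\langle z^{1/p^\infty}\rangle,\qquad t=au,\qquad u=1+a^{p^m}z .
\]
In $\Lambda^{\sharp\circ}$ we have $(u^{1/p^m})^\sharp\equiv1\bmod\pi$, hence $u^\sharp\equiv1\bmod\pi^m$. So the map $\cO_K\otimes_WW(\cO_\Omega)\to\Lambda^{\sharp\circ}/\pi^m$ kills $\pi-[a]$ and induces
\[
\cO_{\Omega^\sharp}\to\Lambda^{\sharp\circ}/\pi^m .
\]
This is a map of $\cO_H$-algebras. Indeed, the monomials $[b]\pi^i$ of norm at most $1$ topologically generate $\cO_H$, and $(ba^i)^\sharp\equiv(bt^i)^\sharp\bmod\pi^m$ for them.

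The roots of $f$ in $\cO_{\Omega^\sharp}$ thus give $q$ roots modulo $\pi^m$ in $\Lambda^{\sharp\circ}$. Their differences and the values of $f'$ divide $\pi^{m_0}$. By Hensel's lemma, $f$ has $q$ roots in $\Lambda^\sharp$ with invertible differences. Hence $E$ splits on the disc $|t-a|\leq r^{p^m+1}$ over $\Omega$.

\emph{Step 3.} This disc maps to $\eta_\rho$. A section through $y$ turns the parameter $s$ into a function on the disc, of constant absolute value $|s|$. Cauchy's inequality gives $|ds/dt|\leq|s|r^{-p^m-1}$, that is, $\delta(y)\geq r^{p^m}$.
\end{proof}

\begin{lem}\label{puncture}
Let $E$ be a cover of $D$ with $\delta_E(\rho)=O(\rho)$ as $\rho\to\infty$. Then, near $t=0$, $E$ is a disjoint union of punctured discs, and it extends to a finite map over $t=0$.
\end{lem}

\begin{proof}
The slopes of $\delta_E$ are increasing bounded integers, so $\delta_E$ is linear for $\rho>a$, say. By \eqref{RH}, a component $U$ of $E$ over $0<|t|<e^{-a}$ is an increasing union of open annuli $U_b$ with a common outer end and with moduli tending to infinity. Glue a disc to this end. We get an increasing union of open discs. Choose coordinates $z_b$ on them which vanish at the same point and have the same differential there. Their radii $R_b$ tend to infinity. For $b<b'$ we have $z_{b'}=z_b(1+\sum_{i\geq1}a_iz_b^i)$ with $|a_i|\leq R_b^{-i}$. So the $z_b$ converge, and the limit $z$ identifies the union with the affine line. Thus $U$ is a punctured disc with coordinate $1/z$. The function $t$ is bounded, so it extends across the puncture, where it vanishes.
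\end{proof}

\begin{lem}\label{moduli}
Let $L$ be an \'etale $C((t))$-algebra with $\sigma^*L\simeq L$ for all $\sigma\in\cG$, where $C^\cG=k$. Then $L$ is defined over $k((t))$.
\end{lem}

\begin{proof}
Write $L=C((t))[x]/(f)$, where $f\in C[[t]][x]$ is monic with discriminant of valuation $\nu$. By Hensel's lemma, changing $f$ modulo $t^{2\nu+1}$ does not change $L$. So we may regard $f$ as a $C$-point of the $k$-variety of monic polynomials of the same degree, with $t$-degree at most $2\nu$ and discriminant of valuation $\nu$.

A $C$-point $g$ of this variety defines an algebra isomorphic to $L$ exactly when $g\bmod t^{2\nu+1}$ is the characteristic polynomial of an element of $\cO_L/t^{2\nu+1}$. By Chevalley's theorem, these $g$ form a constructible set. It contains the orbit $\cG f$, and hence a dense open subset of the Zariski closure of that orbit. The closure is $\cG$-stable, so it is defined over $C^\cG=k$. Its $k$-points are therefore dense, and one of them defines $L$.
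\end{proof}

\begin{proof}[Proof of Proposition \ref{constant}]
By Lemmas \ref{different} and \ref{puncture}, the germ of $E$ at $t=0$ is an \'etale algebra over the field of meromorphic germs. This field is henselian with completion $C((t))$, so the germ is determined by an \'etale $C((t))$-algebra $L$. Isomorphisms extend across the punctures, so Lemma \ref{moduli} applies. Choose a finite separable extension $k((s))$ which splits the resulting form of $L$ over $k((t))$. Put $D'=\Spa k((s))\times\Spa C$ and $E'=E\times_DD'$. Then $E'\to D'$ splits near $s=0$.

Every finite extension of $K_\infty$ is a factor of $K'\otimes_KK_\infty$ for some finite $K'/K$. So $E'\to D$ is a union of components of a cover to which Lemma \ref{different} applies, and $\delta_{E'}(\rho)\to0$ as $\rho\to0$. Since $t\in k[[s]]$, the function $\delta_{D'}$ is a constant multiple of $\rho$. Hence $\delta_{E'}-(\deg E)\delta_{D'}$ is convex, vanishes for large $\rho$, and tends to $0$ at $0$. It is therefore zero. By \eqref{RH}, every component of $E'$ over $e^{-b}<|t|<e^{-a}$ is an annulus. For large $b$, it has degree $1$ over $D'$ at its unique inner end, and hence everywhere. So $E'\to D'$ splits.
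\end{proof}

\section{Covers of products of rigid spaces}\label{products}

Let the $\fX_i$ be of finite type, and let $E$ be a cover of $X$. Given maps $\fY_i\to\fX_i$ of finite type, we say that $E$ is \emph{unramified on $(\fY_i)$} if its pullback to $\prod Y_i$ has the form $\spe^*P$. The goal of this section is the following.

\begin{thm}\label{structure}
There are surjective covers $Y_i\to X_i$ such that $E$ is unramified on the integral closures $\fY_i$ of $\fX_i$ in $Y_{i,\red}$.
\end{thm}

This is clear for $n=1$, so assume $n\geq2$. We use three standard facts about a flat formal scheme $\fY$ of finite type over $W$.
\begin{itemize}
\item[(a)] If $\fY$ is affine, there is a proper map $\fY'\to\fY$, surjective on generic fibers, with $Y'$ smooth. This is resolution of singularities \cite{Tem}.
\item[(b)] If $\fY$ is affine and $Y$ is smooth, there is such a map with $\fY'$ a union of open charts. Algebraize by \cite[Th\'eor\`eme 7]{Elk} and apply \cite[Theorem 6.5]{dJ96}.
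\item[(c)] Let $\fY^K$ be the integral closure of $\fY\otimes_W\cO_K$ in its reduced generic fiber. For all large finite $K/K_0$, its special fiber over $\cO_K$ is reduced \cite{BLR}.
\end{itemize}
By (a) and (b), $Y$ has a v-cover by the generic fibers of finitely many charts over $\fY$.

For a chart $\fY=\Spf R$, let $R^\natural$ be the $t$-adically complete \'etale lift of $R/\pi$ to $k[x_0,\dots,x_r,x_{r+1}^{\pm1},\dots,x_d^{\pm1}]$, where $t=x_0\cdots x_r$. The tilt of $R_\infty$ is the completed perfection of $R^\natural$. So $Y^\natural=\Spa R^\natural[1/t]$ is a smooth affinoid over $k((t))$, and as a diamond it is a limit of surjective covers of $Y$.

We need three lemmas. Call a cover of $U\times T$ \emph{decomposable} if $T$ has a v-cover by affinoid perfectoid spaces $S$, for each of which the cover splits on $U'\times S$ for some affinoid perfectoid v-cover $U'\to U$.

\begin{lem}\label{formal}
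Let $U$, $T$ and $U_1,\dots,U_n$ be small v-sheaves over $k$, with $U$ and the $U_i$ connected.
\begin{enumerate}
\item The functor $\FEt(T)\to\FEt(U\times T)$ is fully faithful. In particular $\prod U_i$ is connected.
\item A cover of $\prod U_i$ is split if it is a pullback along each projection that omits one factor.
\item Let $U$ be a spatial diamond, $T$ connected, and $E$ a decomposable cover of $U\times T$. There is a connected cover $\widetilde U\to U$ such that $E|_{\widetilde U\times T}$ is pulled back from $T$. If $E$ splits on $U\times\tau$ for one geometric point $\tau$ of $T$, we may take $\widetilde U=U$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Theorem 19.5]{Sch}, $U$ stays connected after base change to an algebraically closed extension of $k$, and after base change to a geometric point $\Spa(C,C^+)$. So the quotient map $|U\times T'|\to|T'|$ has connected fibers for every $T'$. This proves (1).

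For (2), descend along the projection that omits $U_1$. By (1), the other descent data descend as well, so induction reduces us to $n=1$. In that case the descent datum splits the cover on $U_1\times u$ for a geometric point $u$, and (1) concludes.

For (3), take $U'$ and $S$ as in the definition, and put $U''=U'\times_UU'$. The descent datum is a locally constant function from $U''\times S$ to a symmetric group. The map $|U''\times S|\to\pi_0(U'')\times\pi_0(S)$ has connected fibers by (1). It is a quotient map, because the target is Hausdorff and a quasi-compact open subset of the source surjects onto it. So, after a finite open and closed partition of $S$, the descent datum comes from $U''$. Then $E|_{U\times S}$ is the pullback of a cover $E_S$ of $U$. By (1), the isomorphism class of $E_S$ is a locally constant function on $|T|$, so it is constant. Choose $\widetilde U$ splitting it. Then $E$ splits on every $\widetilde U\times S$, and it descends to $T$ by (1).
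\end{proof}

We use Berkovich spaces over the trivially valued field $k$. A rigid space over $k((t))$ is regarded as such a space by fixing $|t|$. For a box $I=\prod[r_l,R_l]\subset(0,1)^m$ and a Banach $k$-algebra $B$, let $B_I$ be the ring of Laurent series over $B$ that converge for $(|s_1|,\dots,|s_m|)\in I$. We allow $r_l=R_l$. A box is \emph{generic} if the coordinates of each vertex are multiplicatively independent. For a point $y$, let $C(y)$ be a completed algebraic closure of $\cH(y)$.

\begin{lem}\label{spread}
Let $B$ be a reduced $k$-affinoid algebra and $M$ a finite \'etale $B_I$-algebra. Suppose that $M$ splits over $C(y)_{\{w\}}$ for every Shilov point $y$ of $B$ and every vertex $w$ of $I$. Then $M=M_0\otimes_BB_I$ for a finite \'etale $B$-algebra $M_0$, compatibly with shrinking $I$.
\end{lem}

\begin{proof}
The affinoid algebra $M$ is reduced, so it is complete for its spectral norm \cite[\S2.1]{Ber}. By hypothesis it embeds isometrically in a finite product of rings $C(y)_{\{w\}}$. Let $M_0$ be the subalgebra of elements whose images are constant series.

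The Hasse derivatives $\partial^{[j]}$ in the variables $s_l$ extend uniquely to $M$, compatibly with this embedding. By Lucas' theorem, the operator
\[
\Pi_e=\sum_{0\leq j_1,\dots,j_m<p^e}(-s)^j\partial^{[j]}
\]
fixes $s^\alpha$ if $\alpha\in p^e\bZ^m$, and kills it otherwise. So the $\Pi_e$ converge pointwise on $M$ to the $M_0$-linear map $\Pi:M\to M_0$ that takes constant terms. For $f\in M$ we have $f=\sum_\alpha s^\alpha\Pi(s^{-\alpha}f)$.

Submodules of finite $B_I$-modules are closed, so finitely many elements of $M_0$ generate $M$ over $B_I$. Applying $\Pi$ shows that they generate $M_0$ over $B$. A relation between them over $B_I$ holds coefficient by coefficient, so it lies in the closed submodule generated by the relations over $B$. Thus $M=M_0\otimes_BB_I$, and $M_0$ is finite \'etale by faithful flatness. It is the common kernel of the $\partial^{[j]}$ with $j\neq0$, which gives the compatibility.
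\end{proof}

\begin{lem}\label{tubes}
Let $\fY$ be flat and of finite type over a complete discrete valuation ring with residue field $k$, with reduced special fiber $V$. The tube of a connected closed subset of $V$ is connected. The functor $\spe^*:\FEt(V)\to\FEt(Y)$ is fully faithful, and its image contains every cover that splits on the tubes of all closed points.
\end{lem}

\begin{proof}
Let $\widehat R$ be the ring of an affine piece of the completion along a closed subset. The idempotents on its generic fiber are those of $\widehat R[1/\pi]$, by \cite[\S7]{dJ95}. The ring $\widehat R$ is integrally closed in $\widehat R[1/\pi]$, because $\widehat R/\pi$ is reduced. This gives the first assertion. Applying it to covers of $\fY$ gives full faithfulness. Finally, by excellence, the integral closure of $\fY$ in a cover of $Y$ is finite and commutes with completion at closed points. If the cover splits on their tubes, these completions split, so the integral closure is \'etale.
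\end{proof}

We first treat the case where one factor is a point.

\begin{prop}\label{one point}
Let $K/K_0$ be finite and $T=X_2\times\cdots\times X_n$. Every cover of $\Spd K\times T$ is decomposable.
\end{prop}

\begin{proof}
We may assume that each $\fX_j$ is a chart, with base field $K_j$, uniformizer $\pi_j$ and coordinates $x_{j,l}$. Let $B$ be the algebra of the affinoid domain of $\prod X_j^\natural$ on which $(|t_2|,\dots,|t_n|)$ lies in a generic box. These domains exhaust $\prod X_j^\natural$. By Lemma \ref{spread}, applied to annuli in $s$, it suffices to prove the conclusion of Proposition \ref{constant} for $C=C(y)$, where $y$ is one of the finitely many Shilov points of $B$. So we must find a group $\cG$ which fixes the map $\Spa C\to T$ and satisfies $C^\cG=k$.

The special fiber $V=\prod\fX_{j,\red}$ is geometrically reduced. Hence the spectral norm of $B$ is computed over the smooth locus of $V$, where the domain is locally the product of an open subset of $V$ with a polyannulus. So $y$ lies over a vertex of the box and a generic point of $V$. Renumber so that $x_{j,0}$ is the coordinate that vanishes at this generic point. The elements $x=(x_{j,l})_{l\geq1}$ then have absolute value $1$ and algebraically independent residues.

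Let $F_j\subset C$ be the completed algebraic closure of $k((t_j))$. It is the tilt of a completed algebraic closure of $K_j$. So $G_{K_j}$ acts on it, with fixed field $\varprojlim_{a\mapsto a^p}K_j=k$ by the Ax--Sen--Tate theorem. The value groups of the $F_j$ are independent. Therefore $F=F_2\hot_k\cdots\hot_kF_n$ is a subfield of $C$, and $C$ is a completed algebraic closure of the Gauss extension $F(x)$. Let $\cG$ be the group of isometric automorphisms of $C$ which
\begin{itemize}
\item act on $F$ through $\prod G_{K_j}$,
\item multiply each $x_{j,l}$, $l\geq1$, by an element of $\bZ_p(1)\subset F_j^\times$, and
\item act trivially on the residue field.
\end{itemize}
Every choice in the first two conditions occurs. An element of $\cG$ preserves the ideal $(\pi_j-[t_j])$, so it acts $K_j$-linearly on the $j$-th untilt of $C$. There it fixes the $x_{j,l}^\sharp$ and the residue field. By \'etaleness it fixes the image of $\cO(\fX_j)$. Thus $\cG$ fixes $\Spa C\to T$.

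Let $k'$ be the algebraic closure of $k(x)$ in $C$. The group $\cG$ contains the absolute Galois group of the complete perfect field $F\hot_kk'$, so $C^\cG\subset F\hot_kk'$ by Ax--Sen--Tate. For any Banach $k$-space $N$ with trivial action we have $(F_j\hot_kN)^{G_{K_j}}=N$, as one sees by applying bounded linear forms on $N$. Hence $C^\cG\subset k'$.

Finally, let $f\in C^\cG$, and let $g(f,x)=0$ be a nonzero polynomial relation over $k$. Then $g(f,\epsilon x)=0$ for all $\epsilon\in\prod\bZ_p(1)$. These points $\epsilon x$ are Zariski dense, so the polynomial $g(f,\cdot)$ is zero. Therefore $f$ is algebraic over $k$, that is, $f\in k$.
\end{proof}

We return to the cover $E$ of $X$. We may assume that the $\fX_i$ are flat and the $X_i$ are connected. Put $T_i=\prod_{j\neq i}X_j$. Choose classical points $\Spa L_j\to X_j$ for $j\neq i$. Apply Proposition \ref{one point} and Lemma \ref{formal}(3) to these points one at a time. After enlarging the $L_j$, we find that $E$ on $X_i\times\prod_{j\neq i}\Spd L_j$ is pulled back from $X_i$. Replacing each $X_i$ by a connected cover, we may assume for the rest of this section:
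\begin{equation}\label{slice}
\text{for each $i$, $E$ splits on $X_i\times\tau_i$ for some geometric point $\tau_i$ of $T_i$.}
\end{equation}

\begin{lem}\label{arcs}
Let $k'\supset k$ be algebraically closed, let $L_i/W(k')[1/p]$ be finite, and let $\Spa L_i\to X_i$ be points. Then $E$ splits on $\Spd L_1\times_{k'}\cdots\times_{k'}\Spd L_n$.
\end{lem}

\begin{proof}
Base change to $k'$ preserves connectedness and \eqref{slice}, so assume $k'=k$. By Proposition \ref{one point} and Lemma \ref{formal}(3), $E$ on $\Spd L_i\times T_i$ is pulled back from $T_i$. Now use Lemma \ref{formal}(2).
\end{proof}

\begin{prop}\label{charts}
If $\fY_i\to\fX_i$ are maps from charts, then $E$ is unramified on $(\fY_i)$.
\end{prop}

\begin{proof}
Put $Y=\prod Y_i$, $\cY=\prod Y_i^\natural$ and $V=\prod\fY_{i,\red}$. Let $K_i$ be the base field of $\fY_i$.

\emph{Step 1: $E$ splits on the tube in $\cY$ of each closed point $y\in V$.} Let $s_1,\dots,s_m$ be the coordinates $x_{i,l}$ that vanish at $y$. Let $\Sigma$ be a connected affine neighbourhood of $y$ in the smooth stratum where exactly these coordinates vanish. The completion of $\prod\Spf R_i^\natural$ along $\Sigma$ is $\Spf\cO(\Sigma)[[s_1,\dots,s_m]]$. So the tube of $\Sigma$ is exhausted by the spectra of the rings $\cO(\Sigma)_I$, where $I$ is a generic box, $|s_m|$ is fixed, and $\cO(\Sigma)$ has the trivial norm.

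Let $k'$ be an algebraic closure of $k(\Sigma)$. We show that $E$ splits at the Gauss point $\eta$ over $k'$ of any multiplicatively independent polyradius. By Lemma \ref{spread}, $E$ on the tube of $\Sigma$ is then pulled back from $\Sigma$, which proves the claim.

For $b\in\bZ_{>0}^m$, consider the $k'((u))$-valued point $s_l=u^{b_l}$. On it $t_i=\lambda_iu^{e_i}$, with $\lambda_i\in k'^\times$ and $e_i>0$. In the $i$-th untilt, let $L_i$ be the finite extension of $K_i\otimes_WW(k')$ generated by $u^\sharp$, which satisfies $[\lambda_i](u^\sharp)^{e_i}=\pi_i$. The coordinates of $\fY_i$ take values in $\cO_{L_i}$. By \'etaleness, the map to $Y_i$ factors through $\Spa L_i$. So $E$ splits over $k'((u))$ by Lemma \ref{arcs}.

Suppose that a point $z$ of $E$ above $\eta$ has $\cH(z)\neq\cH(\eta)$. The field $\cH(\eta)$ is defectless by the generalized stability theorem \cite{Kuh}, and its residue field $k'$ is algebraically closed. So $\cH(z)$ has a larger value group. We can thus find a function $f$ near $z$, an integer $e>1$ and $\alpha\in\bZ^m\setminus e\bZ^m$ such that $|f^es^{-\alpha}-1|<1$ on a neighbourhood of $z$. The image of this neighbourhood is a neighbourhood of $\eta$.

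The points $s_l=u^{b_l}$ tend to $\eta$ as their polyradii tend to that of $\eta$, because every nonzero function has a unique dominant monomial at $\eta$. We may take $b$ large and, by changing one entry by $1$, arrange that $e\nmid\langle\alpha,b\rangle$. Since $E$ splits at this point, $f$ gives an element of $k'((u))$ of valuation $\langle\alpha,b\rangle/e$. This is absurd.

\emph{Step 2: $E\simeq\spe^*P$ on $\cY$.} Let $a>1$ be a power of $p$. Let $\cY_a$ be the affinoid $\{|t_n|^a\leq|t_i|\leq|t_n|^{1/a},\ i<n\}$, base changed to $k((t_n^{1/a}))$. This base change does not affect covers. Adjoining $t_i/t_n^{1/a}$ and $t_n^a/t_i$ gives a flat model of $\cY_a$ with reduced special fiber $V\times Q$, where $Q$ is a product of $n-1$ copies of $\{xy=0\}$. By Step 1 and Lemma \ref{tubes}, $E|_{\cY_a}$ comes from a cover $P_a$ of $V\times Q$, which splits on $\{y\}\times Q$ for every closed point $y$.

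Let $P$ be the restriction of $P_a$ to a slice $V\times\{q\}$, and put $J=\Isom(P_a,P\times Q)$. The number of geometric components of the fibers of $J\to V$ is constructible, so $J\to V\times Q$ splits over every geometric point of $V$. The map $J\to V$ is flat with geometrically reduced fibers. By \cite[15.6.5]{EGA}, the components of the fibers that meet the tautological section form an open subset of $J$. This subset maps isomorphically to $V\times Q$. Thus $P_a=P\times Q$. By full faithfulness, $P$ and the isomorphisms $E\simeq\spe^*P$ are compatible as $a$ grows. We obtain an isomorphism $\theta$ on $\cY$.

\emph{Step 3: $\theta$ descends to $Y$.} We claim that each chart has a $K$-point over which the tower $R\to R_\infty$ has connected fiber. Choose a smooth closed point of the special fiber, say on $x_0=0$. Its lifts to $\cO_K$ correspond to arbitrary lifts of the nonzero values of $x_1,\dots,x_d$. Put $L=K(\mu_{p^\infty},\pi^{1/p^\infty})$. The kernel of $K^\times/p\to L^\times/p$ is $H^1(\mathrm{Gal}(L/K),\mu_p)$, which is finite. The image of $1+\pi\cO_K$ in $K^\times/p$ is infinite, since $k$ is infinite. So we can choose the lifts to be independent in $L^\times/p$, and Kummer theory proves the claim.

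Let $x=\prod\Spd K_i\to Y$ be the product of such points. The cover $\Isom(E,\spe^*P)$ splits over $x$ by Lemma \ref{arcs}, and the fiber of $\cY$ over $x$ is connected. So the two pullbacks of $\theta$ to $\cY\times_Y\cY$ agree over $x$. The locus where they differ is open and closed. Its image in $Y$ is also open and closed, since $\cY\to Y$ is a limit of surjective covers. This image misses $x$ and $Y$ is connected, so it is empty.
\end{proof}

It remains to pass from charts to arbitrary models. Call a flat formal scheme $\fY$ of finite type over $\fX_i$ \emph{good} if $E$ is decomposable on $U\times T_i$ for every affinoid $U$ in the tube of a closed point of $\fY$. This condition is Zariski local, and it passes from $\fY$ to any $\fY'\to\fY$.

\begin{lem}\label{good}
If $\fY_1,\dots,\fY_n$ are good, then $E$ is unramified on $(\fY_i^K)$ for large $K$.
\end{lem}

\begin{proof}
Choose finite disjoint unions of charts $\fY_i'\to\fY_i$, surjective on generic fibers. Replace $\fY_i$ and $\fY_i'$ by $\fY_i^K$ and $\fY_i'^K$, with $K$ so large that all special fibers are reduced. Put $Y=\prod Y_i$ and $Y'=\prod Y_i'$, and let $V$ and $V'$ be the products of the special fibers. By Proposition \ref{charts}, $E\simeq\spe^*P'$ on $Y'$.

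The tube of a closed point of $\fY_i$ is an increasing union of connected affinoids $U_i$. By \eqref{slice} and Lemma \ref{formal}(3), $E$ on $U_i\times T_i$ is pulled back from $T_i$. By Lemma \ref{formal}(2), $E$ splits on $\prod U_i$, and hence on every product of tubes.

Consider the diagonal $\Delta=Y_1\times_K\cdots\times_KY_n\to Y$. It is a rigid space, with a model whose special fiber is $V$. By Lemma \ref{tubes}, there is an isomorphism $E|_\Delta\simeq\spe^*P$. Pull it back to the diagonal of $Y'$. By Lemma \ref{tubes} again, it comes from an isomorphism $P'\simeq P|_{V'}$. So it extends to an isomorphism $\theta:E\simeq\spe^*P$ on all of $Y'$.

Every connected component of $Y'\times_YY'=\prod(Y_i'\times_{Y_i}Y_i')$ is a product of components, so it meets the diagonal. The two pullbacks of $\theta$ agree there. Hence they agree everywhere, and $\theta$ descends to $Y$.
\end{proof}

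\begin{proof}[Proof of Theorem \ref{structure}]
By Lemma \ref{good}, it suffices to show that every $\fY$ is good. Charts are good by Proposition \ref{charts}, since on the tube of a closed point $\spe^*P$ is pulled back from the other factors. By (b) and then (a), it remains to prove the following: if $\fY'\to\fY$ is proper and surjective on generic fibers, and $\fY'$ is good, then $\fY$ is good.

Say $\fY$ lies over $\fX_1$. Choose finite disjoint unions of charts $\fY_j\to\fX_j$ for $j\geq2$, surjective on generic fibers. By Lemma \ref{good}, $E$ has the form $\spe^*P$ on $(\fY'^K,\fY_2^K,\dots,\fY_n^K)$. Let $Z$ be the fiber of $\fY'^K$ over a closed point $y\in\fY$, and put $V'=\prod_{j\geq2}\fY^K_{j,\red}$. The scheme $Z$ is proper over $k$. By the K\"unneth formula \cite[X, Corollaire 1.7]{SGA1}, $P$ splits on $\widetilde Z\times\widetilde V'$ for some surjective covers $\widetilde Z\to Z$ and $\widetilde V'\to V'$.

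Let $U$ be an affinoid in the tube of $y$. Its preimage in the generic fiber of $\fY'^K$ is quasi-compact and specializes into $Z$. So $\widetilde Z$ gives a quasi-compact v-cover of $U$, and $\widetilde V'$ gives a v-cover of $T_1$. The cover $E$ splits on their product. Thus $\fY$ is good.
\end{proof}

\begin{cor}\label{pi1}
Theorem \ref{intro structure} holds.
\end{cor}

\begin{proof}
By Lemma \ref{formal}(1), $\pi_1(X)\to\prod\pi_1(X_i)$ is surjective, with kernel $\varprojlim\pi_1(\prod Y_i)$. For a cofinal set of $(Y_i)$, the $\fY_i$ have reduced special fibers over a common $\cO_K$. For these, $\pi_1(\prod Y_i)\to\pi_1(\prod\fY_{i,\red})$ is surjective, by Lemma \ref{tubes} applied to the diagonal. The map on limits is injective by Theorem \ref{structure}.

If at most one $\fX_i$ is not proper, then by \cite[X, Corollaire 1.7]{SGA1} every cover of $\prod\fY_{i,\red}$ splits on a product of covers of the factors. These lift to covers of the $Y_i$, so the kernel is trivial.

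For $\fX_i=\Spf W\langle x_i\rangle$, $i=1,2$, let $P$ be the cover $z^p-z=x_1x_2$. On $X_1\times\tau$, the cover $\spe^*P$ splits when $\tau$ lies over $x_2=0$, and is connected when $\tau$ lies over $x_2=1$. So it does not come from $\pi_1(X_1)\times\pi_1(X_2)$.
\end{proof}

\section{Prismatic crystals and local systems}

We again allow any perfect field $k$.

\begin{thm}\label{main}
Let the $\fX_i$ be locally of finite type over $W$. The \'etale realization $\Crys^\perf(\fX,\varphi)\to\LS(X,\bZ_p)$ is an equivalence. If every $\fX_i$ is a union of open charts, then so is $\Crys(\fX,\varphi)\to\LS(X,\bZ_p)$.
\end{thm}

\begin{proof}
All these categories are limits over the quasi-compact open subsets of the $\fX_i$. So we may assume that the $\fX_i$ are of finite type. By Section \ref{local}, it suffices to prove the corresponding statements for the functors from $\Cov^\perf(\fX)$ and $\Cov(\fX)$ to $\FEt(X)$. They are fully faithful by Lemmas \ref{bounded} and \ref{imperfect}.

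Let $E$ be a cover of $X$. Apply Theorem \ref{structure} over $\overline k$, and replace $P$ by a surjective cover that splits it on each component. We get a surjective cover $E'=\spe^*P$ of $X_{\overline k}$, of the kind considered in Lemma \ref{algebraic}, such that $E$ splits on each component of $E'$.

Since $X_i$ is quasi-compact and quasi-separated, $Y_i$ is defined over $W(k')$ for a finite extension $k'/k$. Integral closure commutes with the completed unramified base change to $W(\overline k)$. So after enlarging $k'$, the cover $P$ is defined over $k'$ as well. The product of the special fibers over $k'$ is open and closed in their product over $k$. Hence $E'$ descends to a surjective cover of $X$, again denoted $E'$, to which Lemma \ref{algebraic} applies.

The space $(E\times_XE')\times_{k'}\overline k$ has finitely many connected components. The Galois group of $k'$ permutes them continuously, as one checks on a quasi-compact open subset that meets all of them. After enlarging $k'$ once more, $E$ therefore splits on each component of $E'$.

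Thus $E$ is obtained by descent along $E'\to X$ from a disjoint union of components of $E'$. By Lemma \ref{algebraic}, $E'$ is the realization of an object of $\Cov(\fX)$. By full faithfulness, its components and the descent datum lift to the category under consideration. The lift of $E'$ is surjective over every tuple, since the complement of its image has empty realization. Finite \'etale descent over each $R_A[1/\ut]$ now gives an object with realization $E$.
\end{proof}

\section{\'Etale comparison}

In this section the $\fX_i$ are arbitrary bounded $p$-adic formal schemes over $W$. For $\cM\in\Crys^\perf(\fX,\varphi)$, put $R\Gamma(\fX^\perf_\Prism,\cM)=R\varprojlim_A\cM(A)$, where $A$ runs through the perfect tuples. The superscript $\varphi=1$ denotes the fiber of $\varphi-1$.

\begin{thm}\label{comparison}
If $\cL$ is the \'etale realization of $\cM$, there is a natural quasi-isomorphism
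\[
R\Gamma(\fX^\perf_\Prism,\cM)^{\varphi=1}\simeq R\Gamma(X,\cL).
\]
\end{thm}

\begin{proof}
On the v-site of $Z_A$, the sheaf $\cL$ is the fiber of $\varphi-1$ on $\cM(A)\otimes W(\cO)$. This gives natural maps $\cM(A)^{\varphi=1}\to R\Gamma(Z_A,\cL)$. By \eqref{descent}, it suffices to show that they are quasi-isomorphisms. Both sides are derived $p$-complete, so we may reduce modulo $p$. Put $M=\cM(A)/p$. By Lemma \ref{series}(1), we must show that $\varphi-1$ is bijective on $\widetilde M/M$. It is injective by Lemma \ref{bounded}.

Let $x\in\widetilde M$. Expand it as a series in the ambient free module, and project each term to $M$. This gives $x=\sum_\alpha x_\alpha$, with $x_\alpha\in M$ and $w_\rho(x_\alpha)\geq\langle\alpha,\rho\rangle-c$. Iterating \eqref{estimate}, we get
\[
w_\rho(\varphi^{-m}x_\alpha)\geq\langle\alpha,\rho\rangle/p^m-3c .
\]
Let $m_\alpha$ be the least $m\geq0$ such that $\alpha_i\geq-p^m$ for all $i$.

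We claim that $\langle\alpha,\rho\rangle/p^{m_\alpha}\to\infty$ along the support, for each $\rho$. Given $\lambda>0$, apply the support condition to $\rho$ and to the normalizations of the weights $\rho+\lambda e_i$. For all but finitely many $\alpha$ in the support, it gives
\[
\langle\alpha,\rho\rangle\geq\lambda\max(1,-\alpha_1,\dots,-\alpha_n)\geq\lambda p^{m_\alpha-1}.
\]
This proves the claim. Therefore the sums
\[
x'=\sum_\alpha\varphi^{-m_\alpha}x_\alpha,\qquad y=\sum_\alpha\sum_{m=1}^{m_\alpha}\varphi^{-m}x_\alpha
\]
converge in $\widetilde M$, and $(\varphi-1)y=x-x'$. Finally, $w_\rho(x')\geq-1-3c$ for all $\rho$, so $x'\in M$ by Lemma \ref{series}(3). Hence $\varphi-1$ is surjective on $\widetilde M/M$.
\end{proof}

\begin{thebibliography}{CKZ21}

\bibitem[Ber90]{Ber} V. Berkovich: {\it Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, (1990).

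\bibitem[BS22]{BS} B. Bhatt and P. Scholze: {\it Prisms and prismatic cohomology}, Ann. of Math. 196, (2022).

\bibitem[BS23]{BS1} B. Bhatt and P. Scholze: {\it Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. 11, (2023).

\bibitem[BLR95]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud: {\it Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. 119, (1995).

\bibitem[CKZ21]{CKZ} A. Carter, K. S. Kedlaya and G. Z\'abr\'adi: {\it Drinfeld's lemma for perfectoid spaces and overconvergence of multivariate $(\varphi,\Gamma)$-modules}, Doc. Math. 26, (2021).

\bibitem[CTT16]{CTT} A. Cohen, M. Temkin and D. Trushin: {\it Morphisms of Berkovich curves and the different function}, Adv. Math. 303, (2016).

\bibitem[dJ95]{dJ95} A. J. de Jong: {\it Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82, (1995).

\bibitem[dJ96]{dJ96} A. J. de Jong: {\it Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83, (1996).

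\bibitem[DL22]{DL} H. Du and T. Liu: {\it A new method for overconvergence of $(\varphi,\Gamma)$-modules}, arXiv:2211.14712, (2022).

\bibitem[DR79]{DR} B. Dwork and P. Robba: {\it On natural radii of $p$-adic convergence}, Trans. Amer. Math. Soc. 256, (1979).

\bibitem[Elk73]{Elk} R. Elkik: {\it Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'ENS 6, (1973).

\bibitem[EGA]{EGA} A. Grothendieck: {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28, (1966).

\bibitem[SGA1]{SGA1} A. Grothendieck: {\it Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, (1971).

\bibitem[GR24]{GR} H. Guo and E. Reinecke: {\it A prismatic approach to crystalline local systems}, Invent. Math. 236, (2024).

\bibitem[Ked21]{Ked} K. S. Kedlaya: {\it Simple connectivity of Fargues--Fontaine curves}, Ann. H. Lebesgue 4, (2021).

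\bibitem[KL15]{KL} K. S. Kedlaya and R. Liu: {\it Relative $p$-adic Hodge theory: Foundations}, Ast\'erisque 371, (2015).

\bibitem[KY23]{KY} T. Koshikawa and Z. Yao: {\it Logarithmic prismatic cohomology II}, arXiv:2306.00364, (2023).

\bibitem[Kuh10]{Kuh} F.-V. Kuhlmann: {\it Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362, (2010).

\bibitem[L\"ut93]{Lut} W. L\"utkebohmert: {\it Riemann's existence problem for a $p$-adic field}, Invent. Math. 111, (1993).

\bibitem[MW21]{MW} Y. Min and Y. Wang: {\it Relative $(\varphi,\Gamma)$-modules and prismatic $F$-crystals}, arXiv:2110.06076, (2021).

\bibitem[Pen26]{Pen} D. Pentland: {\it A prismatic Riemann--Hilbert correspondence}, arXiv:2610.20466, (2026).

\bibitem[Sch17]{Sch} P. Scholze: {\it \'Etale cohomology of diamonds}, arXiv:1709.07343, (2017).

\bibitem[Tem08]{Tem} M. Temkin: {\it Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. 219, (2008).

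\bibitem[Wu21]{Wu} Z. Wu: {\it Galois representations, $(\varphi,\Gamma)$-modules and prismatic $F$-crystals}, Doc. Math. 26, (2021).

\bibitem[Z\'ab18]{Zab} G. Z\'abr\'adi: {\it Multivariable $(\varphi,\Gamma)$-modules and products of Galois groups}, Math. Res. Lett. 25, (2018).

\end{thebibliography}
\end{document}
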